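\documentclass{amsart}

\usepackage{amsthm,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\ra}{\rightarrow}
\newcommand{\tR}{\tilde{R}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Cheong--Yu theorem]{A short proof of the Cheong--Yu theorem on the cokernel of \\ a polynomial evaluated at a random integral matrix}
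\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(t)$ be a non-constant monic polynomial over the $p$-adic integers, and let $X$ be a random $n \times n$ matrix over $\bZ_p$ whose entries are independent and $\ep$-balanced. Cheong and Yu found the limiting distribution of the $\bZ_p[t]/(P(t))$-module $\cok(P(X))$ by computing its moments and applying a theorem of Sawin and Wood. We give a short, self-contained proof of their result that needs neither step and yields an exponential rate of convergence. Working over $(\bZ/p^k\bZ)[t]/(P(t))$, we replace the columns of $X - \bar{t}I_n$ by uniformly random vectors one at a time, as Lvov did for matrices with i.i.d.\ entries, and we bound the cost of a replacement by a single character sum. Once every column is uniform, the limiting formula follows from counting matrices of full rank over finite fields.
\end{abstract}

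\maketitle

\section{Introduction}

Throughout, $p$ is a fixed prime, and $\M_n(A)$ stands for the set of $n \times n$ matrices over a commutative ring $A$. Friedman and Washington \cite{FW} proved that the cokernel of a Haar-random $X \in \M_n(\bZ_p)$ asymptotically follows the \textbf{Cohen--Lenstra measure}: for each finite abelian $p$-group $G$,
\begin{equation}\label{FW}
\lim_{n \ra \infty}\Prob(\cok(X) \simeq G) = \frac{1}{|\Aut(G)|}\prod_{i=1}^{\infty}(1 - p^{-i}).
\end{equation}
Wood \cite{Woo19} showed that \eqref{FW} remains true for the following class of random matrices, which also contains the uniformly random $(0,1)$-matrices.

\begin{defn}
Fix $0 < \ep < 1$. A random matrix $X$ over $\bZ_p$ or $\bZ/p^k\bZ$ is \textbf{$\ep$-balanced} if its entries $X_{ij}$ are independent and
\[\Prob(X_{ij} \equiv a \bmod p) \leq 1 - \ep\]
for all $i, j$ and all $a \in \bF_p$. The entries need not be identically distributed, and their distributions may vary with $n$.
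\end{defn}

Now fix a non-constant monic polynomial $P(t) \in \bZ_p[t]$. Letting $t$ act through $X$ turns $\cok(P(X))$ into a module over $\bZ_p[t]/(P(t))$. Cheong and Yu \cite{CY} determined the limiting distribution of this module.

\begin{notn}
We put $\tR := \bZ_p[t]/(P(t))$ and write $\bar{t}$ for the image of $t$ in $\tR$ or in a quotient of $\tR$. Let $\bar{P}_1(t), \dots, \bar{P}_l(t) \in \bF_p[t]$ be the distinct monic irreducible factors of $P(t)$ modulo $p$, which may occur with any multiplicities. We set $q_j := p^{\deg(\bar{P}_j)}$ and regard $\bF_{q_j} := \bF_p[t]/(\bar{P}_j(t))$ as an $\tR$-module. For $Y \in \M_n(A)$, the submodule of $A^n$ generated by the columns of $Y$ is $\im(Y)$, and $\cok_A(Y) := A^n/\im(Y)$. A subscript $A$ on $\simeq$, $\Aut$, $\Hom$ or $\Sur$ indicates $A$-linear isomorphisms, automorphisms, maps or surjections. For $\tR$-modules, being $\tR$-linear is the same as being $\bZ_p[t]$-linear.
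\end{notn}

Our goal is a short proof of the following theorem. Letting $n \ra \infty$ in it gives \cite[Theorem 1.3]{CY}, which is stated without an error term.

\begin{thm}\label{main}
Let $G$ be a finite size $\tR$-module. For every $n \geq 1$ and every $\ep$-balanced $X \in \M_n(\bZ_p)$, we have
\[\Prob(\cok(P(X)) \simeq_{\tR} G) = \frac{1}{|\Aut_{\tR}(G)|}\prod_{j=1}^{l}\prod_{i=1}^{\infty}\left(1 - \frac{|\Ext^1_{\tR}(G, \bF_{q_j})|}{|\Hom_{\tR}(G, \bF_{q_j})|}\, q_j^{-i}\right) + O(e^{-cn}),\]
where $c > 0$ and the implied constant depend only on $p$, $P$, $G$ and $\ep$.
\end{thm}

The proof uses Nakayama's lemma, the Chinese remainder theorem, the long exact sequence for $\Ext$, and the orthogonality of characters of a finite abelian group. It does not rely on any result from the papers that we cite.

\subsection{Related works and methods}
The proof in \cite{CY} has two parts. The first shows that the expected number of surjections from $\cok(P(X))$ onto any finite size module tends to $1$, using the codes and depth of Wood \cite{Woo17, Woo19}. The second recovers the distribution from these moments by the general theorem of Sawin and Wood \cite{SW}. Shen \cite[Theorem 1.4]{SheB} recently allowed $\ep = \ep_n$ to decay as long as $n\ep_n - \log n \ra \infty$, by a finer computation of the moments followed again by \cite{SW}. We only treat fixed $\ep$. For Haar-random $X$, Cheong and Huang \cite{CH} gave another proof, based on a noncommutative Weierstrass preparation theorem.

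The work closest to ours is that of Lvov \cite{Lvo}, from which we take the strategy of Lindeberg replacement of columns, together with the idea of bounding one replacement by a sum over the linear forms that vanish on the other columns. Related exposure arguments are due to Maples \cite{Map} and Shen \cite{SheA}. Lvov obtains universality with an exponential rate over a finite local ring, for i.i.d.\ entries that are not concentrated on a translate of a proper ideal or of a proper subring. This does not cover Theorem \ref{main}. The relevant matrix here is $X - \bar{t}I_n$, as Lee \cite{Lee} observed, and each of its entries lies in a translate of the subring $\bZ_p$ of $\tR$.

Our contribution is the estimate in \S\ref{bounds}, which shows that the deterministic term $-\bar{t}I_n$ makes up for the missing randomness. It only asks for an upper bound on one sum, where the moment method asks for an asymptotic formula for every module. We therefore have no moment problem to solve, and codes and depth give way to a single subgroup that can be read off from a character (Definition \ref{freq}). We also avoid the comparison of $\Ext$ over different rings made in \cite[\S 2]{CY}.

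\subsection{Column spans modulo a prime power}
Given $k \geq 1$, we write
\[R := \tR/p^k\tR = (\bZ/p^k\bZ)[t]/(P(t)).\]
We deduce Theorem \ref{main} from the fact that the column span of $X - \bar{t}I_n$ in $R^n$ is close in total variation to that of a uniformly random matrix over $R$.

\begin{thm}\label{span}
Let $X \in \M_n(\bZ/p^k\bZ)$ be $\ep$-balanced, and let $U \in \M_n(R)$ be uniformly random. For any set $\mc{S}$ of $R$-submodules of $R^n$, we have
\[\Prob(\im(X - \bar{t}I_n) \in \mc{S}) = \Prob(\im(U) \in \mc{S}) + O(e^{-cn}),\]
where $c > 0$ and the implied constant depend only on $R$ and $\ep$.
\end{thm}

In \S\ref{haar}, we compute the distribution of the cokernel of a Haar-random matrix over $\tR$. In \S\ref{reductions}, we reduce Theorem \ref{main} to Theorem \ref{span}, and the latter to a bound for a character sum. That bound is proved in \S\ref{bounds}.

\section{Haar-random matrices over $\bZ_p[t]/(P(t))$}\label{haar}

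The following count explains the formula in Theorem \ref{main}. The method goes back to \cite{FW}, and an exact formula over complete local rings is given in \cite[Theorem 3.1]{CH}.

\begin{lem}\label{count}
Let $G$ be a finite size $\tR$-module, and put $a_j := |\Ext^1_{\tR}(G, \bF_{q_j})|/|\Hom_{\tR}(G, \bF_{q_j})|$. For a Haar-random $\tilde{U} \in \M_n(\tR)$, we have
\[\Prob(\cok_{\tR}(\tilde{U}) \simeq_{\tR} G) = \frac{1}{|\Aut_{\tR}(G)|}\prod_{j=1}^{l}\prod_{i=1}^{\infty}(1 - a_jq_j^{-i}) + O(2^{-n}),\]
where the implied constant depends only on $\tR$ and $G$.
\end{lem}

\begin{proof}
We may assume that $n$ is large enough for $G$ to be generated by $n$ elements. The isomorphisms $\cok_{\tR}(\tilde{U}) \ra G$ correspond bijectively to the surjections $\tR^n \ra G$ with kernel $\im(\tilde{U})$, so
\begin{equation}\label{kernels}
|\Aut_{\tR}(G)| \, \Prob(\cok_{\tR}(\tilde{U}) \simeq_{\tR} G) = \sum_{F \in \Sur_{\tR}(\tR^n, G)}\Prob(\im(\tilde{U}) = \ker(F)).
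\end{equation}
Since $\tR$ is finite over $\bZ_p$, its maximal ideals contain $p$, so they are the kernels $\mf{m}_j$ of the maps $\tR \ra \bF_{q_j}$. Fix $F$, and put $K := \ker(F)$ and $n_j := \dim_{\bF_{q_j}}(K/\mf{m}_jK)$. From $0 \ra K \ra \tR^n \ra G \ra 0$, we get the exact sequence
\[0 \ra \Hom_{\tR}(G, \bF_{q_j}) \ra \bF_{q_j}^n \ra \Hom_{\tR}(K, \bF_{q_j}) \ra \Ext^1_{\tR}(G, \bF_{q_j}) \ra 0.\]
Comparing sizes gives $a_j = q_j^{n_j - n}$. In particular, $n_j$ does not depend on $F$.

The subgroup $K \subset \tR^n$ is open of index $|G|$, so it contains all the columns of $\tilde{U}$ with probability $|G|^{-n}$. Conditioned on this event, the columns are independent and Haar-random in $K$. By Nakayama's lemma, they generate $K$ if and only if they span $K/\mf{m}_jK$ for every $j$. The map $K \ra \prod_j K/\mf{m}_jK$ is onto by the Chinese remainder theorem, so the images of the columns form $l$ independent uniformly random matrices, the $j$-th of size $n_j \times n$ over $\bF_{q_j}$. Choosing its rows one at a time, we see that the $j$-th matrix has rank $n_j$ with probability
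\[\prod_{i=0}^{n_j - 1}(1 - q_j^{i-n}) = \prod_{i=1}^{n_j}(1 - a_jq_j^{-i}).\]
(This is also correct when $n_j > n$, as one factor is then $0$.) Hence \eqref{kernels} equals
\[\frac{|\Sur_{\tR}(\tR^n, G)|}{|G|^n}\prod_{j=1}^{l}\prod_{i=1}^{n_j}(1 - a_jq_j^{-i}).\]
The fraction is $1 - O(2^{-n})$, because at most $(|G|/2)^n$ of the $|G|^n$ linear maps $\tR^n \ra G$ land in any given proper submodule. Finally, we have $\prod_{i > n_j}(1 - a_jq_j^{-i}) = \prod_{i > n}(1 - q_j^{-i}) = 1 - O(2^{-n})$.
\end{proof}

\begin{rmk}
If $P(t)$ is square-free modulo $p$, then $\tR$ is a product of discrete valuation rings by Hensel's lemma. In this case $K \simeq_{\tR} \tR^n$, so $n_j = n$ and $a_j = 1$. The limit in Theorem \ref{main} then takes the simpler form $|\Aut_{\tR}(G)|^{-1}\prod_{j}\prod_{i}(1 - q_j^{-i})$ found in \cite{CY}.
\end{rmk}

\section{Reductions for Theorem \ref{main}}\label{reductions}

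\subsection{From column spans to cokernels}
We need two known algebraic facts, whose proofs we include. The first is the linearization of \cite{Lee}, and the second is a special case of a lemma in \cite[\S 3]{CH}.

\begin{lem}\label{alg}
\leavevmode
\begin{enumerate}
\item For any $X \in \M_n(\bZ_p)$, we have $\cok(P(X)) \simeq_{\tR} \cok_{\tR}(X - \bar{t}I_n)$.
\item Let $M$ and $G$ be finitely generated $\tR$-modules with $p^{k-1}G = 0$. Then $M \simeq_{\tR} G$ if and only if $M/p^kM \simeq_{\tR} G$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $t$ act on $\bZ_p^n$ through $X$. The $\bZ_p[t]$-linear surjection $\bZ_p[t]^n \ra \bZ_p^n$ given by $\sum_i t^iw_i \mapsto \sum_i X^iw_i$, where $w_i \in \bZ_p^n$, vanishes on $\im(X - tI_n)$. This is its whole kernel, since $\sum_i t^iw_i \equiv \sum_i X^iw_i$ modulo $\im(X - tI_n)$. Thus $\cok_{\bZ_p[t]}(X - tI_n) \simeq_{\bZ_p[t]} \bZ_p^n$, and we reduce both sides modulo $P(t)$.

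For (2), either condition implies that $p^{k-1}M = p^kM$. Then $p^{k-1}M = 0$ by Nakayama's lemma over $\bZ_p$, so $M = M/p^kM$, and the other condition follows.
\end{proof}

\begin{proof}[Proof that Theorem \ref{span} implies Theorem \ref{main}]
Choose $k \geq 1$ with $p^{k-1}G = 0$, and let $\mc{S}$ be the set of submodules $L \subset R^n$ with $R^n/L \simeq_R G$. By Lemma \ref{alg}(2), a matrix in $\M_n(\tR)$ has cokernel isomorphic to $G$ exactly when its reduction modulo $p^k$ has column span in $\mc{S}$. The reduction of $X$ is $\ep$-balanced, and the reduction of a Haar-random $\tilde{U} \in \M_n(\tR)$ is uniform. Hence Lemma \ref{alg}(1) and Theorem \ref{span} give
\[\Prob(\cok(P(X)) \simeq_{\tR} G) = \Prob(\cok_{\tR}(\tilde{U}) \simeq_{\tR} G) + O(e^{-cn}),\]
and Lemma \ref{count} evaluates the right-hand side.
\end{proof}

\subsection{Replacing one column at a time}
For the rest of the paper, $X$ and $U$ are as in Theorem \ref{span} and are independent of each other. All implied constants depend only on $R$ and $\ep$.

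\begin{notn}
Let $v_1, \dots, v_n$ be the standard basis of $R^n$. For $0 \leq s \leq n$, let $Y^{(s)}$ be the matrix obtained from $X - \bar{t}I_n$ by replacing its first $s$ columns with those of $U$. A \textbf{character} of a finite additive group is a homomorphism from it to $\bC^{\times}$. We write $\chi(A) = 1$ if the character $\chi$ takes the value $1$ on every element of the subset $A$.
\end{notn}

\begin{thm}\label{charsum}
Let $1 \leq s \leq n$, and let $Y_1, \dots, Y_n$ be the columns of $Y^{(s-1)}$. Then
\begin{equation}\label{sum}
\sum_{\chi \neq 1}|\bE\,\chi(Y_s)|\prod_{j \neq s}\Prob(\chi(RY_j) = 1) = O(e^{-cn}),
\end{equation}
where $\chi$ runs over the nontrivial characters of $R^n$, and $c > 0$ depends only on $R$ and $\ep$.
\end{thm}

\begin{proof}[Proof that Theorem \ref{charsum} implies Theorem \ref{span}]
The matrices $Y^{(s-1)}$ and $Y^{(s)}$ differ only in their $s$-th columns, which are $Y_s$ and the uniformly random vector $Uv_s$. These two vectors are independent of the span $L := \sum_{j \neq s}RY_j$ of the other columns.

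Condition on $L$. For $y \in R^n$, put $f(y) := 1$ if $L + Ry \in \mc{S}$, and $f(y) := 0$ otherwise. Since $f$ is a function on $R^n/L$ bounded by $1$, it has a Fourier expansion
\[f = \sum_{\chi \,:\, \chi(L) = 1}\hat{f}(\chi)\chi \quad \text{with} \quad |\hat{f}(\chi)| \leq 1.\]
The coefficient of the trivial character is the average $\bE f(Uv_s)$, so
\[|\bE f(Y_s) - \bE f(Uv_s)| \leq \sum_{\chi \neq 1 \,:\, \chi(L) = 1}|\bE\,\chi(Y_s)|.\]
Now average over $L$. As the columns are independent, we have $\Prob(\chi(L) = 1) = \prod_{j \neq s}\Prob(\chi(RY_j) = 1)$. Therefore
\[\left|\Prob(\im(Y^{(s-1)}) \in \mc{S}) - \Prob(\im(Y^{(s)}) \in \mc{S})\right|\]
is at most the left-hand side of \eqref{sum}. We have $Y^{(0)} = X - \bar{t}I_n$ and $Y^{(n)} = U$, so summing over $s$ gives Theorem \ref{span} with the error $O(ne^{-cn}) = O(e^{-cn/2})$.
\end{proof}

\section{Bounds for the character sum in Theorem \ref{charsum}}\label{bounds}

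We keep the notation of Theorem \ref{charsum}, so each $Y_j$ is either uniform in $R^n$ or equal to $Xv_j - \bar{t}v_j$. After decreasing $\ep$, we may assume that $\ep < 1/2$. We put
\[N := |R| \quad \text{and} \quad \rho := \left(1 - \ep + \ep\cos(2\pi/p^k)\right)^{1/2} \in (0,1),\]
and we fix $\dt > 0$ so small that
\[\theta := (1 - \ep^2)(N/\ep)^{N\dt} < 1.\]

\subsection{A single column}
Part (1) of the next lemma is a version of \cite[Lemma 4.2]{Woo17}.

\begin{lem}\label{column}
Let $\psi$ be a character of $R^n$, and let $w$ be the number of $i$ with $\psi(v_i) \neq 1$. For every $j$, the following hold:
\begin{enumerate}
\item $|\bE\,\psi(Y_j)| \leq \rho^w$;
\item if $w \geq 1$ or $\psi(\bar{t}v_j) \neq 1$, then $\Prob(\psi(Y_j) = 1) \leq 1 - \ep$.
\end{enumerate}
\end{lem}

\begin{proof}
There is nothing to prove for $\psi = 1$, so let $\psi \neq 1$. If $Y_j$ is uniform, then $\bE\,\psi(Y_j) = 0$ and $\Prob(\psi(Y_j) = 1) \leq 1/2$. Otherwise, we have
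\[\psi(Y_j) = \psi(\bar{t}v_j)^{-1}\prod_{i \,:\, \psi(v_i) \neq 1}z_i, \quad \text{where } z_i := \psi(v_i)^{X_{ij}}.\]
If $w = 0$, this is the constant $\psi(\bar{t}v_j)^{-1}$, and both claims are clear.

Let $w \geq 1$. The $z_i$ are independent $p^k$-th roots of unity. Each $z_i$ determines $X_{ij}$ modulo $p$, so it takes no value with probability above $1 - \ep$. Conditioning on all but one of the $z_i$ proves (2). Moreover, an independent copy $z_i'$ of $z_i$ differs from $z_i$ with probability at least $\ep$, so
\[|\bE\,z_i|^2 = \bE\,\mathrm{Re}(z_i/z_i') \leq 1 - \ep + \ep\cos(2\pi/p^k) = \rho^2.\]
Multiplying over $i$ proves (1).
\end{proof}

\subsection{Frequent characters}
We identify a character $\chi$ of $R^n$ with the list $(\chi_1, \dots, \chi_n)$ of characters of $R$ given by $\chi_i(r) := \chi(rv_i)$. Lemma \ref{column} will always be applied to $\psi(y) = \chi(ry)$ for some $r \in R$, for which
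\[\psi(v_i) = \chi_i(r) \quad \text{and} \quad \psi(\bar{t}v_j) = \chi_j(\bar{t}r).\]
The next definition plays the role of depth in \cite{Woo17}. Sorting vectors by how often each value occurs is also a feature of \cite{Mes}.

\begin{defn}\label{freq}
A character of $R$ is \textbf{frequent} in $\chi$ if it occurs at least $\dt n$ times among $\chi_1, \dots, \chi_n$. We denote by $B_\chi$ the additive subgroup of all $r \in R$ at which every frequent character takes the value $1$.
\end{defn}

The definition gives at once that
\begin{equation}\label{outside}
r \notin B_\chi \quad \Longrightarrow \quad \chi_i(r) \neq 1 \text{ for at least } \dt n \text{ indices } i.
\end{equation}
A character that is nontrivial on $B_\chi$ is not frequent, and $R$ has only $N$ characters, so we also have
\begin{equation}\label{inside}
\#\{i : \chi_i \text{ is nontrivial on } B_\chi\} \leq N\dt n.
\end{equation}

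\begin{lem}\label{product}
Let $h := [R : B_\chi]$, and let $b(\chi)$ be the number of $j$ such that $\Prob(\chi(rY_j) = 1) \leq 1 - \ep$ for some $r \in B_\chi$. Then
\[\prod_{j \neq s}\Prob(\chi(RY_j) = 1) = O\left(h^{-n}(1 - \ep)^{b(\chi)}\right).\]
\end{lem}

\begin{proof}
For $y \in R^n$, the average of the character $r \mapsto \chi(ry)$ over a subgroup $A \subset R$ is $1$ if $\chi(Ay) = 1$, and it is $0$ otherwise. We use this with $A = R$ and then with $A = B_\chi$. For $r \notin B_\chi$, we have $|\bE\,\chi(rY_j)| \leq \rho^{\dt n}$ by \eqref{outside} and Lemma \ref{column}(1). Hence
\[\Prob(\chi(RY_j) = 1) = \frac{1}{N}\sum_{r \in R}\bE\,\chi(rY_j) \leq \frac{1}{h}\Prob(\chi(B_\chi Y_j) = 1) + \rho^{\dt n}.\]
Since $h \leq N$, the right-hand side is at most $h^{-1}(1 + 2N\rho^{\dt n})$. If $j$ is counted by $b(\chi)$, it is at most $(1 - \ep)h^{-1}(1 + 2N\rho^{\dt n})$, because $2(1 - \ep) \geq 1$. The product over $j \neq s$ is therefore at most
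\[h^{-(n-1)}(1 - \ep)^{b(\chi) - 1}\exp(2Nn\rho^{\dt n}),\]
and $n\rho^{\dt n}$ is bounded independently of $n$.
\end{proof}

\subsection{Proof of Theorem \ref{charsum}}

\begin{proof}
The number of additive subgroups of $R$ does not depend on $n$. It thus suffices to fix a subgroup $B$, of index $h$ say, and to bound the part of \eqref{sum} that comes from those $\chi \neq 1$ with $B_\chi = B$. Exactly $h$ characters of $R$ are trivial on $B$. We sort the characters $\chi$ into three cases and use Lemma \ref{product} in each.

\medskip

\noindent\textbf{Case 1: some $\chi_i$ is nontrivial on $B$.} Pick $r \in B$ with $\chi_i(r) \neq 1$. For this $r$, Lemma \ref{column}(2) applies to every $j$, so $b(\chi) = n$. Each summand is therefore $O(h^{-n}(1 - \ep)^n)$. By \eqref{inside}, the number of summands is at most
\[\sum_{0 \leq u \leq N\dt n}\binom{n}{u}N^uh^{n-u} \leq h^n(N/\ep)^{N\dt n}\sum_{u=0}^{n}\binom{n}{u}\ep^u = h^n(N/\ep)^{N\dt n}(1 + \ep)^n.\]
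This case contributes $O(\theta^n)$.

\medskip

\noindent\textbf{Case 2: every $\chi_i$ is trivial on $B$, and $1 \notin B$.} By \eqref{outside} and Lemma \ref{column}(1) with $r = 1$, we have $|\bE\,\chi(Y_s)| \leq \rho^{\dt n}$. There are at most $h^n$ such $\chi$, so this case contributes $O(\rho^{\dt n})$.

\medskip

\noindent\textbf{Case 3: every $\chi_i$ is trivial on $B$, and $1 \in B$.} Since $\chi \neq 1$, we have $B \neq R$. The elements $1, \bar{t}, \bar{t}^2, \dots$ generate $R$ as an additive group, so one of them, say $r$, satisfies $r \in B$ and $\bar{t}r \notin B$. By \eqref{outside}, we have $\chi_j(\bar{t}r) \neq 1$ for at least $\dt n$ indices $j$. Lemma \ref{column}(2) applies to each of them, so $b(\chi) \geq \dt n$. Again there are at most $h^n$ such $\chi$, so this case contributes $O((1 - \ep)^{\dt n})$.

\medskip

Thus \eqref{sum} holds with $e^{-c} = \max\{\theta, \rho^{\dt}, (1 - \ep)^{\dt}\} < 1$. This proves Theorem \ref{charsum}, and with it Theorems \ref{span} and \ref{main}.
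\end{proof}

\begin{rmk}
The term $-\bar{t}I_n$ is needed only in Case 3. That case adapts to the mixed matrices $Y^{(s)}$ an observation from \cite[\S 3.2]{CY}: if an $R$-linear map $F$ satisfies $F(X - \bar{t}I_n) = 0$, then $F((\bZ/p^k\bZ)^n)$ is stable under $\bar{t}$. For $P(t) = t$, Case 3 is empty, and the argument proves Wood's extension of \eqref{FW}.
\end{rmk}

\begin{thebibliography}{Woo19}

\bibitem[CH]{CH} G. Cheong and Y. Huang, \emph{The cokernel of a polynomial push-forward of a random integral matrix with concentrated residue}, arXiv:2310.09491.

\bibitem[CY]{CY} G. Cheong and M. Yu, \emph{The distribution of the cokernel of a polynomial evaluated at a random integral matrix}, arXiv:2303.09125.

\bibitem[FW]{FW} E. Friedman and L. C. Washington, \emph{On the distribution of divisor class groups of curves over a finite field}, Th\'eorie des nombres (Quebec, 1987), de Gruyter, Berlin, 1989, 227--239.

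\bibitem[Lee]{Lee} J. Lee, \emph{Joint distribution of the cokernels of random $p$-adic matrices}, arXiv:2201.09572.

\bibitem[Lvo]{Lvo} N. Lvov, \emph{Universality results for random matrices over finite local rings}, arXiv:2601.10821.

\bibitem[Map]{Map} K. Maples, \emph{Cokernels of random matrices satisfy the Cohen--Lenstra heuristics}, arXiv:1301.1239.

\bibitem[M\'es]{Mes} A. M\'esz\'aros, \emph{The distribution of sandpile groups of random regular graphs}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6529--6594.

\bibitem[SW]{SW} W. Sawin and M. M. Wood, \emph{The moment problem for random objects in a category}, arXiv:2210.06279.

\bibitem[SheA]{SheA} J. Shen, \emph{Quantitative universality for cokernels of matrices with symmetries}, arXiv:2601.09704.

\bibitem[SheB]{SheB} J. Shen, \emph{Universality thresholds for $p$-adic roots}, arXiv:2612.14187.

\bibitem[Woo17]{Woo17} M. M. Wood, \emph{The distribution of sandpile groups of random graphs}, J. Amer. Math. Soc. \textbf{30} (2017), 915--958.

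\bibitem[Woo19]{Woo19} M. M. Wood, \emph{Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math. \textbf{141} (2019), 383--398.

\end{thebibliography}

\end{document}
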